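\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\BCh}{\overline{\operatorname{Ch}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\alt}{\mathsf{a}}
\newcommand{\J}{\mathcal{J}}

\title[Ranks of upper motives]{Ranks of upper motives of generalized Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

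\begin{document}

\begin{abstract}
Let $D$ be a central division algebra whose degree $N$ is a power of a prime $p$. We prove that, for fixed $p$ and $m$, the upper motive of the generalized Severi-Brauer variety $X(p^m,D)$ has rank of order exactly $N^{m+1}$, whereas the whole motive has rank of order $N^{p^m}$. We find its Poincar\'e polynomial in closed form for $m=1$ and for $p^m=4$. This evaluates the multiplicities of the motive of $X(1,D)$ in that of $X(k,D)$, which Zhykhovich described in terms of rational cycles: exactly if $p^2\nmid k$, and asymptotically, in total, for every $k$. For $k=p^m$ we also determine all the shifts that occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $F$, a prime $p$ and a central division $F$-algebra $D$ of degree $N=p^n$. We denote by $X(k,D)$ the variety of right ideals of $D$ of reduced dimension $k$. All motives are Chow motives with coefficients in $\F_p$. If a motive $M$ becomes a sum of Tate motives over an extension of $F$, then $\rk_iM$ is the number of summands $\F_p(i)$, and we put $P(M,t)=\sum(\rk_iM)t^i$ and $\rk M=P(M,1)$. We write $[a]_t=(1-t^a)/(1-t)$, and $\binom ab_t$ for the Gaussian binomial coefficient.

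For $0\le m\le n$, the \emph{upper motive} $M_{m,D}$ is the indecomposable summand of the motive of $X(p^m,D)$ with $\rk_0=1$. Karpenko \cite{K} showed that the motive of every flag variety of $D$ is a sum of shifts of these $n+1$ motives. He found their dimensions and the $p$-adic valuations of their ranks. He also proved that $M_{m,D}$ is the whole motive of $X(p^m,D)$ if $p^m\le2$.

The main theorem of Zhykhovich \cite[Theorem 3.4]{Zh} applies, in particular, to $Y=X(k,D)$. It identifies the number of copies of $M_{0,D}(d)$ in $M(Y)$ with the dimension of the space of cycles of codimension $d$ on $\bar Y$ which are push-forwards of rational cycles on $X(1,D)\times Y$. For $2<p^m<N$ he deduced that $M_{0,D}(d)$ splits off from $M(X(p^m,D))$ whenever $2\le d\le N-p^m$. He computed all the multiplicities, and hence $P(M_{m,D},t)$, for $(p^m,N)=(3,9)$, $(4,8)$ and $(3,27)$. De Clercq \cite{DC} showed that for $p=2$ the complement of $M_{2,D}$ in $M(X(4,D))$ always consists of shifts of $M_{0,D}$. For $p\nmid k$ the decomposition of $M(X(k,D))$ is given in \cite{CPSZ}. We know of no further published value of $\rk M_{m,D}$ with $m<n$, and of no determination of its order of magnitude.

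The main result of this article (Theorem \ref{main}) gives this order for all $p$ and $m$:
$$p^{n-m}\binom nm_p\;\le\;\rk M_{m,D}\;\le\;c(p,m)\,N^{m+1}.$$
The left-hand side is the number of affine subspaces with $p^m$ elements in $\F_p^n$, and it is at least $(N/p^m)^{m+1}$. The rank of the whole motive is the number of all subsets with $p^m$ elements. Note that the exponents $m+1$ and $p^m$ agree exactly in Karpenko's indecomposable cases. For $m=1$ we prove the product formula
$$P(M_{1,D},t)=[N-p+1]_t\,[N/p]_{t^{p(p-1)}}$$
(Theorem \ref{one}), and there is also a closed formula for $p^m=4$ (Proposition \ref{four}).

These results evaluate the numbers in Zhykhovich's theorem. Corollary \ref{total} gives their sum for every $X(k,D)$, up to an error $O(N^{1+k/p^2})$ against a main term of order $N^{k-1}$ (for $k>2$). In \S\ref{examples} we compute each of them when $p^2\nmid k$, or when $p=2$ and $8\nmid k$. For all $k=p^m$ we decide which of them are non-zero (Proposition \ref{range}). We do not obtain a closed formula for $P(M_{m,D},t)$ when $m\ge2$ and $p^m>4$.

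Section \ref{prelim} is preparatory. It adapts the argument of \cite{Zh} to cycles modulo numerical equivalence over the function fields of the varieties $X(p^j,D)$. Such cycles underlie the shells of \cite{GPS} and the Tate traces of \cite{DQ}. For $j=0$ the operators that we use are dual to the coaction of Petrov and Semenov \cite{PS}, who also use it to detect generically split summands.

\section{Chow motives and numerical equivalence}\label{prelim}

We follow the conventions of \cite{EKM}. We write $\Ch$ for Chow groups modulo $p$, and $\BCh(Y)$ for the image of $\Ch(Y)$ in the Chow group $\Ch(\bar Y)$ over an algebraic closure. We abbreviate $X_j=X(p^j,D)$ and $M_j=M_{j,D}$. A \emph{flag variety} of $D$ is a variety $X(k_1,\dots,k_s;D)$ of flags of right ideals of the given reduced dimensions. Over its function field $D$ has index $\gcd(N,k_1,\dots,k_s)$. If this is less than $N$, then $p$ divides the degree of every closed point of the variety.

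\begin{thm}[{\cite[\S2, Theorems 3.8 and 4.1]{K}}]\label{karp}
Let $Y$ be a product of flag varieties of an algebra Brauer equivalent to $D$. The Krull-Schmidt principle holds for $M(Y)$, and every endomorphism of $M(Y)$ has a power which is a projector. Every indecomposable summand of $M(Y)$ is a shift of some $M_i$ with $p^i\le\operatorname{ind}D_{F(Y)}$. Moreover, $\rk_{\dim X_j}M_j=1$.
\end{thm}

By the last assertion, $M(X_j)$ is the sum of $M_j$ and of shifts of motives $M_i$ with $i<j$.

The letters $Z,Z'$ will denote finite sums of shifts of $M_0,\dots,M_n$. Let $\Corr(Z,Z')$ be the image of $\bigoplus_d\Hom(Z',Z(d))$ in the same group over an algebraic closure. It is a finite graded group. We call its elements \emph{correspondences} from $Z$ to $Z'$ and regard them as maps $\Ch^*(\bar Z)\to\Ch^{*}(\bar Z')$. Thus $\Corr(M(Y),M(Y'))=\BCh(Y\times Y')$. A homogeneous element of $\Corr(M_j,M_j)$ is either nilpotent, or invertible and of degree $0$. Let $\J_j$ be the ideal of correspondences which factor through a sum of shifts of motives $M_i$ with $i<j$.

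Fix $j$, and put $q=p^j$, $N'=N/q$ and $L=F(X_j)$. Let $\Phi_j(Z)$ be the group $\Ch^*(Z_L)$ modulo numerical equivalence, which is defined by the degree pairing with values in $\F_p$. Correspondences act on these groups, and $\J_j$ acts by zero. We have $\Phi_0(Z)=\Ch^*(\bar Z)$ and $\Phi_j(M_j)=\Phi_j(X_j)$.

\begin{rem}\label{tate}
If $D_K$ has index $q$, then $Z_K$ has exactly $\dim\Phi_j(Z)$ Tate summands. Indeed, by Theorem \ref{karp} the other indecomposable summands of $Z_K$ have zero numerical Chow groups over each extension of $K$ where the index is still $q$. The same holds for $L$, and $K(X_j)$ is such an extension of both fields.
\end{rem}

Let $Y$ be a product of flag varieties of $D$ in which all reduced dimensions are divisible by $q$. Dividing them by $q$, we get a product $Y'$ of ordinary flag varieties of an $N'$-dimensional space. Let $I$ be the simple right $D_L$-module. By a \emph{tautological module} $\mathcal E$ on $Y_L$ we mean a successive quotient of the tautological flag of a factor, or the constant module $I$. We write $\mathcal E'$ for the corresponding vector bundle on $Y'$, with $I'=\mathcal O$.

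\begin{lemma}\label{num}
There is a ring isomorphism $\Ch(Y')\to\Phi_j(Y)$ which commutes with the degree maps and sends $c_i(\Hom(\mathcal E_1',\mathcal E_2'))$ to $c_{iq^2}(\Hom_D(\mathcal E_1,\mathcal E_2))$ for all tautological modules $\mathcal E_1,\mathcal E_2$.
\end{lemma}

\begin{proof}
The torus $\mathbb G_m^{N'}$, with basic characters $t_a$, acts on $Y'$ and on the module $D_L\simeq I^{N'}$, hence on $Y_L$. We let it act trivially on the constant module. The fixed components in $Y_L$ are products of flag varieties of the division algebra $\operatorname{End}I$ of degree $q$, and $M(Y_L)$ is a sum of shifts of their motives \cite[\S3]{Br}. The components which are points correspond bijectively to the fixed points of $Y'$. On the others, all closed points have degree divisible by $p$. Hence $\dim\Phi_j(Y)=\dim\Ch(Y')$.

We compute the degree of a monomial of top codimension in the given Chern classes by the Bott residue formula, which holds over any field \cite[Theorem 3]{EG}. The normal weights have the form $t_a-t_b$. So the formula is an identity in $\mathbb Z[t_a,(t_a-t_b)^{-1}]$ and can be reduced modulo $p$. After reduction only the isolated points contribute. At such a point, the weights of the tangent space and of $\Hom_D(\mathcal E_1,\mathcal E_2)$ are the corresponding weights for $Y'$, each repeated $q^2$ times. Its contribution is therefore the $q^2$-th power of the contribution for $Y'$. So corresponding monomials have the same degree in $\F_p$.

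Consider the homomorphisms $\rho$ and $\rho'$ from the polynomial ring on these Chern classes to $\Phi_j(Y)$ and to $\Ch(Y')$. The map $\rho'$ is onto and $\deg\circ\rho=\deg\circ\rho'$. Poincar\'e duality for $Y'$ gives $\ker\rho\subset\ker\rho'$. Comparing dimensions, we see that the kernels coincide and that $\rho$ is onto.
\end{proof}

These isomorphisms commute with pull-backs along projections onto factors, and so with the adjoint push-forwards. We use them as identifications. In particular, putting $V_n=\F_p[h]/(h^{p^n})$, we have $\Phi_j(M_j)=V_{n-j}$, and the class of a rational point is $\pt=h^{N'-1}$.

Let $E_j=\Corr(M_j,M_j)$, and let $\mathfrak r_j\subset E_j$ be the ideal of elements which act by zero on $\Phi_j(M_j)$. This ideal of a finite algebra is spanned by nilpotent (homogeneous) elements, so it is nilpotent.

\begin{lemma}\label{key}
The map $\Corr(M_j,Z)\to\Phi_j(Z)$, $\alpha\mapsto\alpha(\pt)$, is onto, and its kernel is $\Corr(M_j,Z)\,\mathfrak r_j+\J_j$.
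\end{lemma}

\begin{proof}
Put $X=X_j$, and let $\iota$ and $\pi$ be the inclusion and the projection of the summand $M_j$ of $M(X)$. By additivity we may assume that $Z=M(Y)$ with $Y=X_i$. The case $i<j$ is trivial, so let $i\ge j$. Evaluation at $\pt$ is induced by the restriction $\Ch(X\times Y)\to\Ch(Y_L)$ to the generic fiber, which is onto.

We claim that every $c\in\BCh{}^d(X)$ with $d>0$ vanishes in $\Phi_j(X)$. Regard multiplication by $c$ as a correspondence. If the claim fails, surjectivity gives $\varepsilon\in E_j$ of degree $-d$ with $c\cdot\varepsilon(\pt)=\pt$. Then $(\pi c\iota)\varepsilon$ is not nilpotent, so it is invertible. This is absurd, since $\pi c\iota$ is nilpotent. The claim follows, and thus $\pi c\iota\in\mathfrak r_j$.

Choose homogeneous $\sigma_1,\dots,\sigma_l\in\BCh(X\times Y)$ such that the $\sigma_s(\pt)$ form a basis of $\Phi_j(Y)$. Let $\Sigma$ be the correspondence from $M(X)^{\oplus l}$ to $M(X\times Y)$ given by $(u_s)\mapsto\sum(u_s\times1)\sigma_s$. It induces a map $V_{n-j}^{\oplus l}\to V_{n-j}\otimes\Phi_j(Y)$ of free $V_{n-j}$-modules which is bijective modulo $h$, hence bijective. By Theorem \ref{karp}, the source and the target of $\Sigma$ are sums of shifts of $M_0,\dots,M_j$. So the block of $\Sigma$ between the shifts of $M_j$ is an $l\times l$ matrix over $E_j$, and a power of it is the identity modulo $\mathfrak r_j$. This block is therefore invertible, and $\Sigma$ is invertible modulo $\J_j$.

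It follows that every $\alpha\in\BCh(X\times Y)$ is the sum of a cycle $\sum(c_s\times1)\sigma_s$ with $c_s\in\BCh(X)$ and of cycles $\gamma(v)$ with $v\in\BCh(X_a)$, $\gamma\in\BCh(X_a\times X\times Y)$ and $a<j$. As a correspondence from $X$ to $Y$, the cycle $\gamma(v)$ is the map $u\mapsto\gamma(v\times u)$. It factors through $M(X_a\times X)$, so it lies in $\J_j$. Since $1-\iota\pi\in\J_j$, we get
$$\alpha\iota\equiv\sum(\sigma_s\iota)(\pi c_s\iota)\pmod{\J_j}.$$
If $\alpha(\pt)=0$, then no $c_s$ has a component of codimension $0$, and all $\pi c_s\iota$ lie in $\mathfrak r_j$. This proves one inclusion, and the other one is clear.
\end{proof}

Define operators $\partial_r$ on polynomials by
$$g(x_1+u,\dots,x_k+u)=\sum_r(\partial_rg)(x_1,\dots,x_k)\,u^r.$$
They satisfy $\partial_r\partial_s=\binom{r+s}r\partial_{r+s}$, and $\partial_0,\dots,\partial_{N-1}$ form a basis of a local self-injective $\F_p$-algebra $\Gamma_n$. The \emph{socle} of a $\Gamma_n$-module is the common kernel of $\partial_1,\dots,\partial_{N-1}$. Since $\partial_rh^{N-1}=(-1)^rh^{N-1-r}$, the module $V_n$ is free of rank one, with socle $\F_p\cdot1$.

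\begin{prop}\label{mult}
The groups $\Phi_j(Z)$ carry $\Gamma_{n-j}$-module structures with the following properties.
\begin{enumerate}
\item All correspondences act linearly.
\item Let $Y$ be a flag variety as in Lemma \ref{num}. Write the elements of $\Ch(Y')$ as polynomials in the Chern roots $x_a$ of the duals of the successive quotients. Then $\partial_r$ acts as it does on polynomials.
\item The number of copies of $M_j(d)$ in $Z$ is the dimension of the part of codimension $d$ of $\partial_{N'-1}\Phi_j(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{key}, the rule $\partial_r(\alpha(\pt))=\alpha((-1)^rh^{N'-1-r})$ for $\alpha\in\Corr(M_j,Z)$ defines operators on $\Phi_j(Z)$. They commute with correspondences. Let $g(x)\in\Ch(Y')$. The class $g(x_1-h,x_2-h,\dots)$ on $\mathbb P^{N'-1}\times Y'$ is a polynomial in the Chern classes of the bundles $\Hom(\mathcal E',\mathcal O(-1))$, where $\mathcal E$ runs over the successive quotients. By Lemma \ref{num} it comes from a cycle on $X_j\times Y$ defined over $F$. This correspondence sends $(-1)^rh^{N'-1-r}$ to $\partial_rg$, which gives (2). In particular, on $\Phi_j(M_j)$ we recover the module $V_{n-j}$. The images of this module span $\Phi_j(Z)$, so the relations of $\Gamma_{n-j}$ hold on $\Phi_j(Z)$.

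It is enough to check (3) for $Z=M_i$, and it is clear for $i\le j$. Let $i>j$. Suppose that $\alpha(1)=\partial_{N'-1}\alpha(\pt)$ is non-zero for a homogeneous $\alpha\in\Corr(M_j,M_i)$. There is a homogeneous $\beta\in\BCh(X_j\times X_i)$ with $\deg(\beta(\pt)\cdot\alpha(1))=1$. Its transpose induces $\gamma\in\Corr(M_i,M_j)$ with $\gamma\alpha(1)=1$. Then $\alpha\gamma\in E_i$ is not nilpotent, so it is invertible. But it lies in $\J_i$ and hence kills $\Phi_i(M_i)\ne0$, a contradiction.
\end{proof}

Let $A_{k,n}=\Phi_0(X(k,D))$, the Chow ring of the Grassmannian. It is the quotient of the ring of symmetric polynomials in $x_1,\dots,x_k$ by the span of the Schur polynomials $s_\lambda$ with $\lambda_1>N-k$. Let $f_{k,n}(t)$ be the Hilbert series of $\partial_{N-1}A_{k,n}$. Its coefficients are the numbers in Zhykhovich's theorem. For $1\le k\le N$, Proposition \ref{mult} shows that the shifts of $M_j$ in $M(X(k,D))$ are counted by $f_{k/p^j,n-j}(t^{p^{2j}})$. Therefore
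\begin{equation}\label{rec}
\binom Nk_t=\sum_{p^j\mid k}P(M_j,t)\,f_{k/p^j,\,n-j}\big(t^{p^{2j}}\big).
\end{equation}
Note that $f_{1,n}=1$.

\begin{cor}\label{scale}
The graded module $H_{m,n}=\Phi_0(M_m)$ depends only on $p$, $m$ and $n$. For $j\le m$ the module $\Phi_j(M_m)$ is isomorphic to $H_{m-j,n-j}$, with degrees multiplied by $p^{2j}$. The minimal number of generators of $H_{m,n}$ equals $g_{m,n}:=\dim\soc H_{m,n}$.
\end{cor}

\begin{proof}
Apply $\Phi_j$ to the complete decomposition of $M(X_m)$ and divide all degrees by $p^{2j}$. We find that $A_{p^{m-j},n-j}$ is the sum of $\Phi_j(M_m)$ and of shifts of the modules $\Phi_j(M_i)$, $j\le i<m$, counted by $f_{p^{m-i},n-i}(t^{p^{2(i-j)}})$. By induction on $m-j$ and the Krull-Schmidt theorem for graded modules, $\Phi_j(M_m)$ depends only on $p$, $m-j$ and $n-j$.

The automorphism $\sum\partial_ru^r$ of the ring $A_{k,n}[u]/(u^N)$ preserves the degree map, because $\partial_r$ lowers codimension by $r$. Hence $\partial_r$ is adjoint to $(-1)^r\partial_r$ under Poincar\'e duality. So the minimal number of generators of $A_{k,n}$ is the dimension of its socle. Both numbers are additive on direct sums, and the last assertion follows by the same induction.
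\end{proof}

Given $k$, let $W$ be the symmetric group on $k$ letters and $\alt=\sum_{w\in W}\sgn(w)w$. Let $S\subset\F_p[x_1,\dots,x_k]$ be the subring generated by the differences $x_a-x_b$, and let $\bar S$ be its quotient by their $N$-th powers.

\begin{lemma}\label{sym}
The Hilbert series of $\alt\bar S$ is $t^{\binom k2}f_{k,n}(t)$.
\end{lemma}

\begin{proof}
Multiplication by the Vandermonde determinant commutes with the $\partial_r$. By the bialternant formula for $s_\lambda$, it identifies $A_{k,n}$ with $\alt V_n^{\otimes k}$. As $V_n^{\otimes k}=\bar S[x_1]/(x_1^N)$, we have $\partial_{N-1}V_n^{\otimes k}=\bar S$. Finally, $\partial_{N-1}$ commutes with $\alt$.
\end{proof}

\section{Main results}

We begin with the case $m=1$, which is also used for the general lower bound.

\begin{thm}\label{one}
Let $D$ be a central division algebra of degree $N=p^n$ with $n\ge1$. Then
$$P(M_{1,D},t)=[N-p+1]_t\,[N/p]_{t^{p(p-1)}}.$$
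In particular, $\rk M_{1,D}=N(N-p+1)/p$.
\end{thm}

\begin{proof}
We take $k=p$. By \eqref{rec}, $P(M_1,t)=\binom Np_t-[N]_tf_{p,n}(t)$. If $p=2$, then $W$ acts trivially on $S$, so $f_{2,n}=0$ and the formula holds. From now on $p$ is odd. We write $\sim$ for isomorphism of $\F_pW$-modules up to projective summands, and $\Omega$ for the syzygy operator.

\emph{Step 1: the modules $S_d$} (compare \cite{AF} for the cyclic group). Let $O_d$ be the space of forms of degree $d$ in $x_1,\dots,x_p$. The modules $O_1$, $O_2$ and $\Lambda^iO_1$ for $0<i<p$ are free over the subgroup generated by a $p$-cycle, hence projective. The exact sequences
$$0\to\Lambda^iS_1\to\Lambda^iO_1\to\Lambda^{i-1}S_1\to0,\qquad 0\to S_2\to O_2\xrightarrow{\partial_1}O_1\to0$$
show that $\Lambda^iS_1\sim\Omega^i\F_p$ for $i<p$ and that $S_2$ is projective. The composition $S_d\to S_{d-2}\otimes S_2\to S_d$ of comultiplication and multiplication is $\binom d2$. So $S_d$ is projective unless $d\equiv0,1\pmod p$.

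For $d>0$ the Koszul complex with terms $S_{d-i}\otimes\Lambda^iS_1$ is exact. For $d=pe+1$ all its terms with $i\ne0,1$ are projective, and for $d=pe+p$ so are all those with $i\ne0,p-1$. This gives $S_{pe+1}\sim\Omega S_{pe}$ and $S_{pe+p}\sim\Omega S_{pe+1}$. Hence $S_{pe}\sim\Omega^{2e}\F_p$.

We have $\Omega^{p-1}\F_p\sim\Lambda^{p-1}S_1=\sgn$. Write $2e=a(p-1)+i$ with $0\le i<p-1$, and put $B_e=\sgn^a\otimes\Lambda^iS_1$. Then $S_{pe}\sim B_e$, and $B_e$ depends only on $e$ modulo $p-1$. The exterior powers $\Lambda^0,\dots,\Lambda^{p-2}$ of $S_1/\langle x_1+\dots+x_p\rangle$ are simple, by a theorem of Peel \cite[Theorem 24.1]{J}. As $i$ is even, it follows that $B_e$ has no one-dimensional composition factor if $i>0$. So $\sgn$ is a composition factor of $B_e$ only for $e\equiv(p-1)/2\pmod{p-1}$, and then $B_e=\sgn$.

\emph{Step 2: the rank of $\alt$.} For a module $B$ with Brauer character $\varphi_B$ put
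$$\chi(B)=\frac1{p!}\sum_w\sgn(w)\varphi_B(w),\qquad\epsilon(B)=\chi(B)-\dim\alt B,$$
where $w$ runs over the permutations which are not $p$-cycles. The function $\chi$ is additive on exact sequences. The element $\alt$ spans the socle of the projective cover of $\sgn$ in $\F_pW$. So $\dim\alt B$ is the number of summands of $B$ isomorphic to this cover. By the orthogonality relations $\epsilon$ vanishes on projective modules, and thus it is invariant under $\sim$. The cover contains $\sgn$ at least twice as a composition factor, so $\alt B=0$ if $B$ contains it at most once.

The module $B_e$ is the reduction of an irreducible representation whose character is $1$ on the $p$-cycles. Hence $\chi(B_e)=1-1/p$ if $B_e=\sgn$, and $\chi(B_e)=-1/p$ otherwise. With $b=\binom p2$ we get
$$\theta(t):=\sum_{e\ge0}\chi(B_e)t^{pe}=\frac{t^b}{1-t^{2b}}-\frac1{p(1-t^p)}.$$

\emph{Step 3: the modules $\bar S_d$.} The Koszul resolution of $\bar S_d$ has terms $S_{d-iN}\otimes\Lambda^iS_1\sim\Omega^iS_{d-iN}$. So in the stable category $\bar S_d$ is an iterated extension of the $S_{d-iN}$, $0\le i<p$. In particular, it is projective unless $d\equiv0,1\pmod p$.

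If $pe\ge(p-1)N$, then $\bar S_{pe}=0$. Otherwise we realize the extensions by exact sequences of modules. We obtain $\bar S_{pe}\sim B$, where $B$ is filtered by the modules $B_{e-iN/p}$ with $0\le i\le pe/N$. Here $i\le p-2$ and $N/p\equiv1\pmod{p-1}$, so $\sgn$ occurs in $B$ at most once. Hence $\epsilon(\bar S_{pe})=\sum_i\chi(B_{e-iN/p})$.

Put $T=t^N$. The last sum is the coefficient of $t^{pe}$ in $[p-1]_T\,\theta(t)$. For $pe\ge(p-1)N$ that coefficient is $1/p$. Therefore
$$\Theta(t):=\sum_e\epsilon(\bar S_{pe})t^{pe}=[p-1]_T\,\theta(t)-\frac{T^{p-1}}{p(1-t^p)}=\frac{t^b[p-1]_T}{1-t^{2b}}-\frac{[p]_T}{p(1-t^p)}.$$
The top degree of $\bar S$ is $\tau=(p-1)(N-1)\equiv1\pmod p$, and $\bar S_\tau=\sgn^{N-1}$ is trivial. So $\bar S_{\tau-d}$ is dual to $\bar S_d$. Since $\epsilon$ is invariant under duality,
$$\sum_d\epsilon(\bar S_d)t^d=\Theta(t)+t^\tau\Theta(t^{-1})=\frac{t^b[p-1]_T(1-t^{N-p+1})}{1-t^{2b}}-\frac{[N]_{t^p}}{p[N]_t}.$$

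The degree in $x_1$ defines a $W$-stable filtration on $V_n^{\otimes p}=\bar S[x_1]/(x_1^N)$, whose quotients are $\bar S$ shifted by $0,\dots,N-1$. The module $V_n^{\otimes p}$ lifts to a permutation representation in characteristic $0$. There $\sgn$ has graded multiplicity $t^b\binom Np_t$, and a $p$-cycle has graded trace $[N]_{t^p}$. Thus
$$\sum_d\chi(\bar S_d)t^d=\frac{t^b}{[N]_t}\binom Np_t-\frac{[N]_{t^p}}{p[N]_t}.$$
By Lemma \ref{sym}, this series minus the previous one is $t^bf_{p,n}(t)$. We conclude that
$$P(M_1,t)=\frac{[N]_t\,[p-1]_T\,(1-t^{N-p+1})}{1-t^{2b}}=[N-p+1]_t\,[N/p]_{t^{2b}}.\qedhere$$
\end{proof}

For general $m$ we bound the socle of $H_{m,n}$. In the next three lemmas $m\ge1$ and $k=p^m$. Let $R=S^W$. For $0<a<k$ let $W_a\subset W$ be the stabilizer of $\{1,\dots,a\}$. Let $\mathfrak b\subset R$ be the ideal spanned by the images of the transfers
$$\operatorname{Tr}_a\colon S^{W_a}\to R,\qquad g\mapsto\sum_{w\in W/W_a}wg\qquad(0<a<k).$$
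The first lemma uses the standard description of the zero locus of a transfer ideal (see \cite{Fl}).

\begin{lemma}\label{transfer}
The ring $R/\mathfrak b$ has Krull dimension at most $m$. Hence $\dim(R/\mathfrak b)_{\le d}=O(d^m)$.
\end{lemma}

\begin{proof}
The ring $R$ is finitely generated and $S$ is finite over it. Extend scalars to $\bar\F_p$. A point $\xi$ of $\operatorname{Spec}S$ is a $k$-tuple $(\xi_i)$ up to simultaneous translation. Suppose that its stabilizer $W_\xi$ is intransitive on $\{1,\dots,k\}$. After permuting the coordinates we have $W_\xi\subset W_a$ for some $a$. The orbit $W_a\xi$ then contains no point $w^{-1}\xi$ with $w\notin W_a$. So some $W_a$-invariant $g$ equals $1$ at $\xi$ and $0$ at all those points, and $(\operatorname{Tr}_ag)(\xi)=1$.

Thus $W_\xi$ is transitive if $\mathfrak b$ vanishes at $\xi$. Each $w\in W_\xi$ translates the tuple $(\xi_i)$ by a scalar. This defines a homomorphism $W_\xi\to\bar\F_p$ with image $\{\xi_i-\xi_1\}$. So the differences $\xi_i-\xi_1$ form an $\F_p$-space with at most $p^m$ elements. It follows that $\xi$ lies in a linear subspace of dimension at most $m$ defined over $\F_p$. There are finitely many such subspaces.
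\end{proof}

\begin{lemma}\label{low}
For $n\ge m$ we have
$$\dim(\soc H_{m,n})_{\le N-k}\le\dim(R/\mathfrak b)_{\le N}+\sum_{j=1}^{m-1}g_{j,n}\,g_{m-j,n-j}.$$
\end{lemma}

\begin{proof}
For $0\le j<m$ let $\mathcal K_j\subset\soc H_{m,n}$ be the span of the elements $\alpha(u)$ with $\alpha\in\Corr(M_i,M_m)$, $u\in\soc\Phi_0(M_i)$ and $i\le j$. We have $\mathcal K_0=\partial_{N-1}H_{m,n}=0$ by Proposition \ref{mult}(3).

Let $0<j<m$. By Corollary \ref{scale} and Lemma \ref{key}, there are $g_{m-j,n-j}$ correspondences $\psi_s\in\Corr(M_j,M_m)$ such that the $\psi_s(\pt)$ generate the module $\Phi_j(M_m)$. Since $E_j\cdot\pt=V_{n-j}=\Gamma_{n-j}\cdot\pt$, every element of this module has the form $\sum\psi_s\varepsilon_s(\pt)$ with $\varepsilon_s\in E_j$. Lemma \ref{key} now gives
$$\Corr(M_j,M_m)=\sum\psi_sE_j+\Corr(M_j,M_m)\,\mathfrak r_j+\J_j.$$
As $\mathfrak r_j$ is nilpotent, the middle term can be dropped. Now we let these correspondences act on $\Phi_0$. They preserve socles, so $\mathcal K_j=\sum\psi_s(\soc H_{j,n})+\mathcal K_{j-1}$. Hence
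$$\dim\mathcal K_{m-1}\le\sum_{j=1}^{m-1}g_{j,n}\,g_{m-j,n-j}.$$

In degrees at most $N-k$ the ring $A_{k,n}$ coincides with the ring of symmetric polynomials, and its socle coincides with $R$. So in these degrees the composition $R\to A_{k,n}\to H_{m,n}$ maps onto the socle. It remains to show that it sends $\mathfrak b$ into $\mathcal K_{m-1}$.

Let $Y=X(a,k;D)$ with $0<a<k$, and let $\rho\colon Y\to X_m$ be the projection. By Proposition \ref{mult}(2), any $g\in S^{W_a}$ defines an element of $\soc\Phi_0(Y)$. Let $e$ be the top Chern class of the relative tangent bundle of $\rho$. The push-forward formula for a Grassmann bundle, $\rho_*(u)=\sum_{W/W_a}w(u/e)$, gives $\operatorname{Tr}_ag=\rho_*(eg)$. The map $u\mapsto\rho_*(eu)$ is a correspondence defined over $F$. Since $p^m\nmid a$, the motive $M(Y)$ is a sum of shifts of motives $M_i$ with $i<m$. So the image of $\operatorname{Tr}_ag$ lies in $\mathcal K_{m-1}$.
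\end{proof}

Lemma \ref{low} only concerns small degrees. We reach the other degrees by passing to a larger algebra.

\begin{lemma}\label{mono}
For $n\ge m$ we have $g_{m,n}\le k\cdot\dim(\soc H_{m,n+m})_{\le kN-k}$.
\end{lemma}

\begin{proof}
Take a division algebra $\tilde D$ of degree $kN$ over some field, and let $K$ be the function field of $X(N,\tilde D)$. Then $\tilde D_K$ is Brauer equivalent to a division algebra $C$ of degree $N$. The upper motive of $X(k,\tilde D_K)$ is $M_{m,C}$, so $M_{m,C}$ is a summand of $(M_{m,\tilde D})_K$. There is a linear embedding $X(1,C)\to X(1,\tilde D_K)$, whose push-forward sends $h^{N-1-r}$ to $h^{kN-1-r}$. Composing correspondences with it, we see that for $r<N$ the operators $\partial_r$ defined by $\tilde D$ and by $C$ agree. Thus $H_{m,n}$ is a graded $\Gamma_n$-submodule of $H_{m,n+m}$. It lies in degrees at most $k(N-k)\le kN-k$.

The graded module $H_{m,n+m}$ embeds in its injective hull $(\soc H_{m,n+m})\otimes V_{n+m}$. The $\Gamma_n$-socle of $V_{n+m}$ is spanned by the $k$ elements $h^{iN}$, $0\le i<k$, whose degrees are non-negative. The inequality follows.
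\end{proof}

\begin{thm}\label{main}
For every prime $p$ and every $m\ge0$ there is a constant $c$ such that, for any central division algebra $D$ of degree $N=p^n\ge p^m$ over any field,
$$p^{n-m}\binom nm_p\le\rk M_{m,D}\le c\,N^{m+1}.$$
Moreover, $\rk_iM_{m,D}\le c\,(i+1)^m$ for all $i\ge0$.
\end{thm}

\begin{proof}
We have $g_{0,n}=1$. For $m\ge1$, Lemma \ref{mono} and Lemma \ref{low} (applied with $n+m$ in place of $n$) give
$$g_{m,n}\le p^m\Big(\dim(R/\mathfrak b)_{\le p^mN}+\sum_{j=1}^{m-1}g_{j,n+m}\,g_{m-j,n+m-j}\Big).$$
By Lemma \ref{transfer} and induction on $m$ we obtain $g_{m,n}=O(N^m)$. The embedding of $H_{m,n}$ in $(\soc H_{m,n})\otimes V_n$ shows that $\rk M_m\le Ng_{m,n}$ and $\rk_iM_m\le g_{m,n}$. This proves the upper bound for the rank.

For $d\le N-k$ the space $\alt S_{d+\binom k2}$ maps injectively to $\bar S$. So by Lemma \ref{sym} the coefficient of $t^d$ in $f_{k,n}$ does not depend on $n$ as long as $N\ge d+k$. The same is true for $\binom Nk_t$. By \eqref{rec} and induction on $m$, the number $\rk_iM_m$ does not depend on $n$ as long as $N\ge i+p^m$. To bound it we may therefore assume that $N<p(i+p^m)$, and then $\rk_iM_m\le g_{m,n}=O((i+1)^m)$.

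For the lower bound put $r_{m,n}=\dim H_{m,n}$. The cases $m=0$ and $m=n$ are clear, so let $0<m<n$. Over $K=F(X_{n-1})$ the algebra $D$ is Brauer equivalent to a division algebra $C$ of degree $p^{n-1}$. The motive $(M_m)_K$ is a sum of $y$ shifts of $M_{m,C}$, of $z$ shifts of $M_{m-1,C}$, and of shifts of motives $M_{i,C}$ with $i<m-1$. We count its Tate summands over extensions of $K$ where the index is $p^m$ and $p^{m-1}$. Remark \ref{tate} and Corollary \ref{scale} give
$$p^{n-m}=y\,p^{n-m-1},\qquad r_{1,n-m+1}=y\,r_{1,n-m}+z\,p^{n-m}.$$
So $y=p$, and $z=(p-1)p^{n-m}$ by Theorem \ref{one}. Hence
$$r_{m,n}\ge p\,r_{m,n-1}+p^{n-m}r_{m-1,n-1}.$$
The numbers $p^{n-m}\binom nm_p$ satisfy this relation with equality, and we conclude by induction on $n$.
\end{proof}

\begin{cor}\label{total}
Fix a positive multiple $k$ of $p$. The total number of shifts of $M(X(1,D))$ in the complete decomposition of $M(X(k,D))$ is
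$$\frac1N\left(\binom Nk-(N-p+1)\binom{N/p}{k/p}\right)+O\big(N^{1+k/p^2}\big).$$
The error term is zero if $p^2\nmid k$.
\end{cor}

\begin{proof}
Put $t=1$ in \eqref{rec}. We always have $f_{l,n}(1)\le\binom Nl/N$. So by Theorem \ref{main} the $j$-th term is $O(N^{j+k/p^j})$, and this exponent does not increase with $j$. The terms with $j\ge2$ therefore sum to $O(N^{2+k/p^2})$. The same estimate for $(k/p,n-1)$ gives $f_{k/p,n-1}(1)=\frac pN\binom{N/p}{k/p}+O(N^{k/p^2})$. Both errors vanish if $p^2\nmid k$. It remains to insert $\rk M_0=N$ and $\rk M_1=N(N-p+1)/p$.
\end{proof}

\section{Complete motivic decompositions}\label{examples}

The polynomials $f_{k,n}$ determine the complete decompositions of all the varieties $X(k,D)$. We now write them down in several infinite families. For $p\nmid k$, formula \eqref{rec} reduces to $f_{k,n}=\binom Nk_t/[N]_t$, in accordance with \cite{CPSZ}.

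\begin{example}\label{exact}
Let $p\mid k$ and $p^2\nmid k$. Then $M(X(k,D))$ is a sum of shifts of $M_1$ and $M_0$. The shifts of $M_1$ are counted by
$$\mu(t)=\binom{N/p}{k/p}_{t^{p^2}}\Big/[N/p]_{t^{p^2}}.$$
By Theorem \ref{one}, those of $M_0$ are counted by
$$f_{k,n}(t)=\frac1{[N]_t}\left(\binom Nk_t-[N-p+1]_t\,[N/p]_{t^{p(p-1)}}\,\mu(t)\right).$$
This settles all generalized Severi-Brauer varieties of division algebras of degree $p^2$. For instance, if $N=25$, then $M(X(5,D))$ consists of an upper motive of rank $105$ and of $2121$ shifts of $M_0$.
\end{example}

\begin{example}\label{three}
For $p=k=3$ the formula simplifies to
$$f_{3,n}(t)=t^2\,[N-2]_t\,[(N-3)/6]_{t^6}.$$
The cases $N=9$ and $N=27$ are \cite[Examples 4.1 and 4.8]{Zh}. In the second case we recover, in particular, the multiplicity $4$ of the shifts $20$ and $26$, which needed a separate computation there.
\end{example}

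\begin{prop}\label{four}
Let $p=2$ and $n\ge3$. Then $M(X(4,D))$ is the sum of $M_{2,D}$ and of shifts of $M_{0,D}$ counted by
$$f_{4,n}(t)=\frac{t^2(1-t^{N-2})^2(1-t^{N-4})}{(1-t)(1-t^4)(1-t^6)}.$$
Hence $P(M_{2,D},t)=\binom N4_t-[N]_tf_{4,n}(t)$ and $\rk M_{2,D}=N(N-2)(2N-5)/24$.
\end{prop}

\begin{proof}
No shift of $M_1$ occurs, since $f_{2,n-1}=0$; this was shown in \cite{DC}. We use Lemma \ref{sym} with $k=4$. We have $S=\F_2[e,y,z]$ with $e=x_1+x_2+x_3+x_4$, $y=x_1+x_2$ and $z=x_1+x_3$. The normal subgroup $W_0\subset W$ of order $4$ fixes $e$ and acts by $(y,z)\mapsto(y+\lambda e,z+\lambda'e)$ with $\lambda,\lambda'\in\F_2$. Put $u=y(y+e)$ and $v=z(z+e)$. The group $W/W_0$ permutes $u$, $v$ and $u+v$ faithfully.

The ring $S$ is free over $\F_2[e,u,v]$ with basis $1,y,z,yz$, and the sum over $W_0$ sends this basis to $0,0,0,e^2$. Put
$$\varphi(u)=\sum_{i=0}^{n-1}e^{N-2^{i+1}}u^{2^i}=y^N+e^{N-1}y,\qquad Q=\F_2[e,u,v]/(\varphi(u),\varphi(v)).$$
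The annihilator in $S$ of $e^2\in\bar S$ is $(e^{N-2},y^N,z^N)=(e^{N-2},\varphi(u),\varphi(v))$. So the image of the sum over $W_0$ on $\bar S$ is $Q/e^{N-2}Q$, shifted by $2$. We have to find the image on this module of the sum $\alt'$ over $W/W_0$.

The module $Q$ is graded and free of finite rank over $\F_2[e]$. Its fiber at $e=0$ is the ring $\bar S$ attached to $(k,N)=(3,N/2)$, with degrees doubled. There the image of $\alt'$ has Hilbert series $t^6f_{3,n-1}(t^2)$, where, as $3$ is odd,
$$f_{3,n-1}(t^2)=\frac{(1-t^{N-2})(1-t^{N-4})}{(1-t^4)(1-t^6)}.$$
At $e=1$ the additive polynomial $\varphi$ is separable of degree $N/2$. So the fiber becomes, over $\bar\F_2$, the permutation module of $\mathrm{GL}_2(\F_2)$ on pairs of roots of $\varphi$. Linearly dependent pairs have stabilizers of even order. The rank of $\alt'$ is thus the number $(N/2-1)(N/2-2)/6$ of orbits of independent pairs. This is also its rank at $e=0$.

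Hence the graded cokernel of $\alt'$ on $Q$ is free over $\F_2[e]$, and the image is a free direct summand. The image on $Q/e^{N-2}Q$ therefore has Hilbert series $[N-2]_t\,t^6f_{3,n-1}(t^2)$. We get $f_{4,n}(t)=t^2[N-2]_t\,f_{3,n-1}(t^2)$, as claimed.
\end{proof}

For $N=8$ this is \cite[Example 4.4]{Zh}. If $p=2$ and $k\equiv4\pmod8$, then Example \ref{exact} and Proposition \ref{four} give every term of \eqref{rec} other than $f_{k,n}$. So the decomposition of $M(X(k,D))$ is explicit in this case too.

Finally, we replace the range $2\le d\le N-p^m$ of \cite[Corollary 3.8]{Zh} by the exact one, for all $m$.

\begin{prop}\label{range}
Let $k=p^m$ with $2<k<N$. The motive $M(X(1,D))(d)$ is a summand of $M(X(k,D))$ if and only if $2\le d\le k(N-k)-N-1$.
\end{prop}

\begin{proof}
Put $\delta=k(N-k)-N+1$. By duality the set of shifts is stable under $d\mapsto\delta-d$, so we may assume that $0\le d\le\delta/2$. The shift $0$ does not occur, because the upper motive is $M_m$. Let $g$ be an integral symmetric form of degree $N$. By Euler's identity,
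$$\partial_{N-1}g=\tfrac Nk\,g(1,\dots,1)\,(x_1+\dots+x_k)\equiv0\pmod p.$$
So the shift $1$ does not occur either.

Let $d\ge2$. For $k=3$ the shift $d$ occurs by Example \ref{three}. For $k=4$ the polynomial $f_{3,n-1}(t^2)$ above contains $1$ and $t^{N-8}$. So all shifts from $2$ to $2N-9\ge\delta/2$ occur.

Let $k\ge5$ and $l=N-k-2$. Then $d-2\le kl/2$. We claim that $R$ contains a form $g\ne0$ of degree $d-2$ which has degree at most $l$ in each variable. For $d=2,3$ take $1$ and $x_1+\dots+x_k$. In general, the rational symmetric forms of degree $w$ with this bound form a space whose dimension $p_w$ is the coefficient of $t^w$ in $\binom{k+l}k_t$. Pak and Panova \cite[Theorem 6]{PP} proved that $p_w>p_{w-1}$ for $2\le w\le kl/2$ if $k,l\ge5$, except for the unordered pairs $(5,6)$, $(5,10)$, $(5,14)$, $(6,6)$, $(6,7)$, $(6,9)$, $(6,11)$, $(6,13)$ and $(7,10)$. In our case either $(k,l)=(8,6)$ or $(16,14)$, or $l\ge16$, so the result applies. Thus $\partial_1$ kills a non-zero rational form of the required kind. This form is invariant under translation, and we take for $g$ the reduction of a primitive integral multiple.

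The shift $2$ occurs by \cite[Corollary 3.8]{Zh}, so $\partial_{N-1}A_{k,n}$ contains a non-zero quadratic form $g'$. The operator $\partial_{N-1}$ is $R$-linear, and hence its image contains $gg'$. This polynomial is non-zero and has degree at most $N-k$ in each variable. It is therefore non-zero in $A_{k,n}$, and the shift $d$ occurs.
\end{proof}

\begin{rem}
The ratio $\rk M_{m,D}/N^{m+1}$ tends to $1/p$ for $m=1$ and to $1/12$ for $p^m=4$. For the other $m\ge2$, Theorem \ref{main} keeps it between two positive constants. We have not proved that it converges.
\end{rem}

\end{document}
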